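\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ho}{\mathring{h}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}

\title[Stability of the Whitney sphere]{Optimal rigidity estimates for the Whitney sphere and an energy gap for Hamiltonian Willmore surfaces}
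\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed Lagrangian surface in $\CC^2$ whose trace-free cubic form is small in $L^2$ is $W^{2,2}$-close to a Whitney sphere, with a linear estimate. This is the Lagrangian counterpart of the theorem of De Lellis and M\"uller. In $\CC^n$ we obtain the $W^{2,p}$-estimate for every $p>n$, with no a priori bound on the curvature, and we show that it fails for $p<n$. As an application, planes and Whitney spheres are the only complete Hamiltonian Willmore surfaces with small trace-free energy. This answers a question raised by L.~Zhang.
\end{abstract}
\maketitle

\section{Introduction}

For $n\ge2$ no round $n$-sphere is Lagrangian in $\CC^n$. Its role is played by the Whitney immersion
\[
w\colon \Sp^n=\{(x,t)\in\R^n\times\R:\ |x|^2+t^2=1\}\longrightarrow\CC^n,\qquad w(x,t)=\frac{x}{1-it}.
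\]
Castro and Urbano \cite{CU}, Borrelli, Chen and Morvan \cite{BCM} and Ros and Urbano \cite{RU} characterized it by a Lagrangian form of umbilicity.

For round spheres the corresponding characterization is known to be stable. De Lellis and M\"uller \cite{DLM} proved a linear $L^2$-estimate for surfaces in $\R^3$, which Lamm and Sch\"atzle \cite{LS1} extended to any codimension. Hypersurfaces were treated by Perez \cite{Perez} and by De Rosa and Gioffr\`e \cite{DRG} for $p>n$, under an $L^p$-bound on the whole second fundamental form. For other model surfaces see \cite{LN,LS2}. For the Whitney sphere, the small-energy results of \cite{Zhang,LY} assume that the submanifold solves an additional differential equation.

Here we prove stability estimates for the Whitney sphere which assume no equation. Section \ref{super} deals with $p>n$ in every dimension, and Section \ref{crit} with the scale invariant case $p=n=2$. In Section \ref{gap} we combine the two to obtain a gap theorem for the Willmore energy under the Lagrangian constraint.

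\subsection*{Nearly umbilical Lagrangian submanifolds}
Let $f\colon\Sigma^n\to\CC^n$ be a smooth Lagrangian immersion of a connected manifold, with induced metric $g$ and second fundamental form $\mathrm{II}$. The \emph{cubic form}
\begin{equation}\label{cubic}
h(X,Y,Z):=\langle \mathrm{II}(X,Y),\,i\,df(Z)\rangle
\end{equation}
is totally symmetric. Its trace and its trace-free part are
\[
H_k:=g^{jl}h_{jlk},\qquad \ho_{jkl}:=h_{jkl}-\frac1{n+2}\big(H_jg_{kl}+H_kg_{jl}+H_lg_{jk}\big).
\]
By a \emph{similarity} we mean a map $T(z)=\lambda Uz+c$ with $\lambda>0$, $U\in U(n)$ and $c\in\CC^n$. The immersions $T\circ w$ are the \emph{Whitney spheres}. The rigidity theorem reads as follows.

\begin{teo}[\cite{CU,BCM,RU}]\label{rigid}
Let $n\ge2$. A Lagrangian immersion with $\ho\equiv0$ parametrizes an open part of a Lagrangian plane or of a Whitney sphere.
\end{teo}

Our first result concerns surfaces. We denote by $\sigma$ the round metric. The metric induced by $w$ is $\sigma/(1+t^2)$, which for $n=2$ has area $\pi^2$.

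\begin{teo}\label{thmA}
There exist $\delta_0,C_0>0$ with the following property. Let $f\colon\Sigma\to\CC^2$ be a closed Lagrangian surface of area $\pi^2$ with $\|\ho\|_{L^2(\Sigma)}\le\delta_0$. Then there are a conformal diffeomorphism $\psi\colon\Sp^2\to\Sigma$, a matrix $U\in U(2)$ and a vector $c\in\CC^2$ such that $C_0^{-1}\sigma\le\psi^*g\le C_0\sigma$ and
\begin{equation}\label{estA}
\|f\circ\psi-Uw-c\|_{W^{2,2}(\Sp^2)}\le C_0\|\ho\|_{L^2(\Sigma)}.
\end{equation}
\end{teo}

In arbitrary dimension we prove:

\begin{teo}\label{thmB}
Let $2\le n<p<\infty$. There exist $\delta_0,C_0>0$, depending only on $n$ and $p$, with the following property. Let $f\colon\Sigma\to\CC^n$ be a closed Lagrangian immersion with
\[
\Vol(f)=\Vol(w),\qquad \|\ho\|_{L^p(\Sigma)}\le\delta_0 .
\]
Then there are a diffeomorphism $\psi\colon\Sp^n\to\Sigma$, a matrix $U\in U(n)$ and a vector $c\in\CC^n$ such that
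\begin{equation}\label{estB}
\|f\circ\psi-Uw-c\|_{W^{2,p}(\Sp^n)}\le C_0\|\ho\|_{L^p(\Sigma)}.
\end{equation}
\end{teo}

Nothing is assumed on the topology, the diameter or the mean curvature of $\Sigma$. Small smooth perturbations of $w$ show that the linear rate is optimal. Theorem \ref{thmB} is false for $p<n$, by the example in Section \ref{app}. We do not settle the borderline case $p=n\ge3$.

To prove Theorem \ref{thmB} we rescale at a point where $\Sigma$ is a graph over the smallest ball. The limit cannot be flat, so it is a Whitney sphere. Being compact, it accounts for all of $\Sigma$. The linear rate then follows from a dimension count for the linearized equation. For $p=n=2$ graph charts of uniform size need not exist. We use instead one component of the Gauss map, whose Dirichlet energy is exactly $16\pi+4\|\ho\|_{L^2}^2$.

\subsection*{Hamiltonian Willmore surfaces}
The Willmore energy $\cW(f)=\frac14\int_\Sigma|H|^2$ of a Lagrangian sphere in $\CC^2$ equals $8\pi+\|\ho\|^2_{L^2}$. Thus Whitney spheres minimize it among Lagrangian spheres, and \eqref{estA} says that the deficit controls the squared distance to the minimizers.

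The constrained variational problem was studied by Minicozzi \cite{Min} for tori. Following Luo and Wang \cite{LW}, a Lagrangian surface is \emph{Hamiltonian Willmore} if the first variation of $\cW$ vanishes along $i\,df(\grad\chi)$ for every $\chi\in C^\infty_c(\Sigma)$. This is a sixth order equation for the local potential of the surface. Luo and Wang proved a gap theorem for the plane.

\begin{teo}[\cite{LW}]\label{LW}
There exists $\eps_*>0$ such that every properly immersed Hamiltonian Willmore surface in $\CC^2$ with $\|h\|_{L^2}<\eps_*$ is a Lagrangian plane.
\end{teo}

For unconstrained Willmore surfaces, the gap theorem of Kuwert and Sch\"atzle \cite{KS} requires smallness of the trace-free curvature only, and so it also characterizes the round sphere. Zhang \cite{Zhang} asked whether the Whitney sphere is likewise unique under a small energy condition. He obtained such a theorem for a different equation, $\nabla^*T=0$, where $T$ is essentially the divergence of $\ho$; see also \cite{LY}. We answer the question for the Hamiltonian Willmore equation.

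\begin{teo}\label{thmC}
There exists $\delta_0>0$ such that every complete Hamiltonian Willmore surface in $\CC^2$ with $\|\ho\|_{L^2}\le\delta_0$ is a Lagrangian plane or a Whitney sphere.
\end{teo}

In particular, $8\pi$ is an isolated critical value of $\cW$ on Lagrangian spheres.

\section{Notation and preliminaries}\label{prel}

\subsection*{Notation}
Manifolds are connected and have no boundary. We use the following symbols.
\begin{center}
\begin{tabular}{c|l}
$\langle\cdot,\cdot\rangle$, $\omega$ & real scalar product and symplectic form of $\CC^n$;\\
$\B_r$ & ball of radius $r$ centred at the origin of $\R^n$;\\
$B^g_r(q)$ & geodesic ball in $\Sigma$;\\
$K$, $dA$ & Gauss curvature and area element, when $n=2$;\\
$\partial$ & Euclidean derivative;\\
$\nabla$ & Levi-Civita connection of $\sigma$, used for all norms on $\Sp^n$.
\end{tabular}
\end{center}

\subsection*{Preliminary results}
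We call Lagrangian planes and Whitney spheres \emph{models}. The \emph{Gauss lift} of an immersion is $\hat f(q):=(f(q),df(T_q\Sigma))$.

\begin{remark}\label{unique}
The map $w$ identifies only the two poles, where its tangent planes are $e^{\pm i\pi/4}\R^n$. Hence the Gauss lift of a model is a real analytic embedding with closed connected image. Two models whose lifts share an open piece therefore have the same lift. In particular, a non-flat immersion with $\ho\equiv0$ has the form $T\circ w\circ m$, with $m\colon\Sigma\to\Sp^n$ a local diffeomorphism.
\end{remark}

The use of graph charts goes back to Langer \cite{Langer}; in stability problems they appear in \cite{Perez,DRG}. The number $\eps_0=\eps_0(n,p)\in(0,1)$ below is fixed in Lemma \ref{local}.

\begin{defi}
A \emph{graph chart of radius $r$ at $q$} is an embedding $\Phi\colon\B_r\to\Sigma$ such that $\Phi(0)=q$ and
\[
f(\Phi(x))=f(q)+U\big(x+i\,\partial\phi(x)\big),
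\]
where $U\in U(n)$, the $2$-jet of $\phi$ at $0$ vanishes, and $|\partial^2\phi|\le\eps_0$.
\end{defi}

In such a chart
\begin{equation}\label{chart}
g=\mathrm{Id}+(\partial^2\phi)^2,\qquad h=\partial^3\phi,\qquad B^g_s(q)\subset\Phi(\B_s)\subset B^g_{2s}(q)\quad\text{for }s\le r.
\end{equation}

\begin{remark}\label{exist}
Suppose that $\Sigma$ is closed and that the tangent planes on $B^g_{2r}(q)$ are close enough to the one at $q$, in terms of $\eps_0$. Then there is a graph chart of radius $r$ at $q$. Indeed, the radii of $\B_r$ can be lifted through the orthogonal projection onto the tangent plane at $q$, and a Lagrangian graph over a ball is the graph of a gradient.
\end{remark}

\begin{lemma}\label{local}
Let $p>n$ and let $\eps_0$ be small. Let $\phi\in W^{3,p}_{\rm loc}(\B_r)$ have vanishing $1$-jet at $0$ and satisfy $|\partial^2\phi|\le\eps_0$. Then
\[
\|\phi\|_{W^{3,p}(\B_{r/2})}\le C(n,p,r)\big(1+\|\ho\|_{L^p(\B_r)}\big).
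\]
If $\ho=0$ almost everywhere, then $\phi$ is smooth.
\end{lemma}

\begin{proof}
By \eqref{chart}, $\ho=P(\partial^2\phi)\,\partial^3\phi$, where $P(S)$ is the projection onto trace-free tensors for the metric $\mathrm{Id}+S^2$. Since $|P(0)\xi^{\otimes3}|^2=\frac{n-1}{n+2}|\xi|^6$, the Mikhlin theorem gives $\|\partial^3v\|_{L^p}\le C\|P(0)\partial^3v\|_{L^p}$ for compactly supported $v$. For small $\eps_0$ we deduce
\begin{equation}\label{CZ}
\|\partial^3v\|_{L^p}\le 2C\|P(\partial^2\phi)\,\partial^3v\|_{L^p}.
\end{equation}
The estimate follows by taking $v=\eta\phi$ with a cutoff $\eta$, because $\|\phi\|_{C^2}\le C$.

Now let $\ho=0$, and let $v$ be $\eta$ times a difference quotient of $\phi$ with increment $y$. Then
\[
|P(\partial^2\phi)\partial^3v|\le C|\partial^2v|\,|\partial^3\phi(\cdot+y)|+F_y,
\]
with $F_y$ bounded in $L^p$ uniformly in $y$. As $p>n$, we have $\|\partial^2v\|_{L^\infty}\le\tau\|\partial^3v\|_{L^p}+C_\tau\|v\|_{L^p}$ for every $\tau>0$. Hence \eqref{CZ} gives $\phi\in W^{4,p}_{\rm loc}$, and the argument can be iterated.
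\end{proof}

We turn to the linearized problem. For an arbitrary immersion $f\colon\Sp^n\to\CC^n$ we define $h$ by symmetrizing \eqref{cubic}. Then
\begin{equation}\label{quasi}
\ho[f]=a(x,df)\,\nabla^2f,
\end{equation}
where $a$ is smooth on the set of injective linear maps. Let $L$ be the linearization of \eqref{quasi} at $w$. All reparametrizations of $w$ have $\ho=0$, so $L$ vanishes on tangential fields. For a function $\phi$ on $\Sp^n$ we set
\[
V_\phi:=i\,dw(\grad\phi),\qquad D\phi:=LV_\phi,
\]
the gradient being taken in the metric induced by $w$. The principal part of $D\phi$ is the symmetric trace-free part of $\nabla^3\phi$. Let $\cK$ be the space of those $\phi$ for which $V_\phi$ is the normal component of $Y\circ w$, for some infinitesimal similarity $Y$. The next lemma is proved in Section \ref{app}.

\begin{lemma}\label{kernel}
The kernel of $D$ on distributions is $\cK$. For $1<p<\infty$ and every $v\in W^{3,p}(\Sp^n)$ which is $L^2$-orthogonal to $\cK$,
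\[
\|v\|_{W^{3,p}}\le C(n,p)\|Dv\|_{L^p}.
\]
\end{lemma}

Finally, by Weinstein's neighbourhood theorem \cite{Wei}, $w$ extends to a local symplectomorphism $\Psi$ from a neighbourhood of the zero section of $T^*\Sp^n$ to $\CC^n$. For $\phi$ small in $C^1$ we obtain the Lagrangian immersion
\[
w_\phi:=\Psi\circ d\phi .
\]
We fix the sign of the symplectic form of $T^*\Sp^n$ so that the normal component of $\partial_sw_{s\phi}|_{s=0}$ is $V_\phi$.

\section{The supercritical case}\label{super}

Theorem \ref{thmB} rests on the following qualitative statement.

\begin{prop}\label{qual}
Let $2\le n<p<\infty$. For every $\eps>0$ there exists $\delta>0$ with the following property. If $f\colon\Sigma\to\CC^n$ is closed and Lagrangian, $\Vol(f)=\Vol(w)$ and $\|\ho\|_{L^p}\le\delta$, then
\[
T\circ f\circ\psi=w_\phi
\]
for a similarity $T$, a diffeomorphism $\psi\colon\Sp^n\to\Sigma$ and a smooth function $\phi$ with $\|\phi\|_{C^2}\le\eps$.
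\end{prop}

\subsection*{Proof of Proposition \ref{qual}}
Let $f_k\colon\Sigma_k\to\CC^n$ satisfy $\Vol(f_k)=\Vol(w)$ and $\|\ho_k\|_{L^p}\to0$. It suffices to prove the conclusion along a subsequence, with $\|\phi_k\|_{C^2}\to0$.

\smallskip\noindent\emph{Step 1: choice of the scale.}
Let $r_k(q)$ be the supremum of the radii of the graph charts at $q$, and let $\rho_k:=\inf_q r_k(q)$. We have $\rho_k>0$ by Remark \ref{exist}, and $\rho_k\le C(n)$ by the volume condition. Choose $q_k$ with $r_k(q_k)<2\rho_k$, translate $f_k(q_k)$ to the origin and dilate by $2/\rho_k$. This multiplies $\|\ho_k\|_{L^p}$ by $(\rho_k/2)^{1-n/p}\le C$. Keeping the notation, we still have $\|\ho_k\|_{L^p}\to0$. Moreover, every point has a graph chart of radius $1$, and $q_k$ has none of radius $4$.

\smallskip\noindent\emph{Step 2: all local limits lie in one model.}
Let $y_k\in\Sigma_k$ stay at bounded distance from $q_k$. By Lemma \ref{local}, along a subsequence the potentials of the charts at $y_k$ converge on $\B_{1/2}$, weakly in $W^{3,p}$ and strongly in $C^2$. We may assume that the points $f_k(y_k)$ and the unitary matrices converge too. The limit has $\ho=0$, so it is smooth, and by Theorem \ref{rigid} it is a piece of a model.

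Fix such a subsequence for $y_k=q_k$ and call the model $W$. We claim that every limit obtained with $d(y_k,q_k)\le j/8$ is a piece of $W$, and we argue by induction on $j$. Choose $y_k'$ with $d(y_k',q_k)\le(j-1)/8$ and $d(y_k,y_k')\le1/8$. By \eqref{chart},
\[
\Phi_{y_k}(\B_{1/16})\subset B^{g_k}_{1/4}(y_k')\subset\Phi_{y_k'}(\B_{1/4}).
\]
After a further extraction, the Gauss lifts of the two limits share an open piece, and Remark \ref{unique} gives the claim. Consequently
\begin{equation}\label{near}
\sup_{B^{g_k}_R(q_k)}\dist(\hat f_k,\hat W)\longrightarrow0\qquad\text{for every }R>0.
\end{equation}
If $W$ were a plane, Remark \ref{exist} would provide a chart of radius $4$ at $q_k$. So $W$ is a Whitney sphere, and after a fixed similarity $W=w$.

\smallskip\noindent\emph{Step 3: closing up.}
For $q\in B^{g_k}_8(q_k)$ and large $k$, let $s\in\Sp^n$ be the point for which $\hat w(s)$ is nearest to $\hat f_k(q)$. The map $\Psi$ is invertible on a neighbourhood of $s$ of fixed size. Let $F_k(q)$ be the preimage of $f_k(q)$ in this neighbourhood. Then $F_k$ is a smooth Lagrangian immersion of $B_8^{g_k}(q_k)$ into $T^*\Sp^n$. By \eqref{near}, its points and tangent planes approach those of the zero section uniformly. Since $w$ is $1$-Lipschitz for $\sigma$, the projection $\pi_k$ of $F_k$ to $(\Sp^n,\sigma)$ is a local diffeomorphism with $\|d\pi_k^{-1}\|\le2$.

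Lift the meridians issuing from $\pi_k(q_k)$, starting at $q_k$. The lifts have length at most $2\pi<8$, so they exist up to the antipode, and they depend continuously on the initial direction. Their endpoints lie in a discrete fibre. As $\Sp^{n-1}$ is connected, the endpoints coincide. We obtain a continuous, hence smooth, section $\psi_k\colon\Sp^n\to\Sigma_k$ of $\pi_k$. Its image is open and compact, so $\psi_k$ is a diffeomorphism onto $\Sigma_k$.

The Lagrangian section $F_k\circ\psi_k$ is a closed $1$-form which tends to $0$ in $C^1$. Its primitive $\phi_k$ with zero mean has the required properties. \qed

\subsection*{Conclusion}
As in \cite{DRG}, we remove the kernel of the linearized operator by moving the model. For $b\in\cK$ choose, linearly in $b$, an infinitesimal similarity $Y_b$ such that $Y_b\circ w$ has normal component $V_b$. For small $b$ we can write
\begin{equation}\label{family}
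\exp(Y_b)\circ w\circ\eta_b=w_{\phi_b},
\end{equation}
where the diffeomorphism $\eta_b$ and the function $\phi_b$ depend smoothly on $b$, $\eta_0=\mathrm{Id}$, and $\phi_b$ has the same mean as $b$. Then $\phi_b=b+O(|b|^2)$ in every $C^j$-norm.

\begin{prop}\label{lin}
Let $1<p<\infty$, and let $\phi$ be smooth with $\|\phi\|_{C^2}\le\eps\le\eps(n,p)$. There is $b\in\cK$ with $|b|\le C\eps$ such that $v:=\phi-\phi_b$ satisfies
\begin{gather}
\|v\|_{W^{3,p}}\le C\|\ho[w_\phi]\|_{L^p},\label{lin1}\\
\Big\|\frac{d}{ds}\Big|_{s=0}\ho[w_{\phi+sv}]-\ho[w_\phi]\Big\|_{L^p}\le C\eps\,\|\ho[w_\phi]\|_{L^p},\label{lin2}
\end{gather}
with $C=C(n,p)$.
\end{prop}

\begin{proof}
Let $\Pi$ be the $L^2$-projection onto $\cK$. By the inverse function theorem we can solve $\Pi\phi_b=\Pi\phi$ with $|b|\le C\eps$. Then $v\perp\cK$ and $\|v\|_{C^2}+\|\phi_b\|_{C^3}\le C\eps$. Write
\[
\ho[w_\phi]=\alpha(x,\nabla\phi,\nabla^2\phi)\nabla^3\phi+\beta(x,\nabla\phi,\nabla^2\phi)
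\]
with smooth $\alpha$ and $\beta$. This expression vanishes at $\phi_b$, and its linearization at $0$ is $D$. Abbreviating the arguments,
\[
\ho[w_\phi]=\alpha(\phi)\nabla^3v+\big(\alpha(\phi)-\alpha(\phi_b)\big)\nabla^3\phi_b+\beta(\phi)-\beta(\phi_b).
\]
With $Q:=|\nabla v|+|\nabla^2v|+|\nabla^3v|$ this gives $|\ho[w_\phi]-Dv|\le C\eps Q$. Now \eqref{lin1} follows from Lemma \ref{kernel} by absorption. Similarly,
\[
\frac{d}{ds}\Big|_{s=0}\ho[w_{\phi+sv}]=\alpha(\phi)\nabla^3v+\alpha'(\phi)[v]\,(\nabla^3\phi_b+\nabla^3v)+\beta'(\phi)[v]
\]
differs from $Dv$ by at most $C\eps Q$. Together with \eqref{lin1} this proves \eqref{lin2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Set $\delta:=\|\ho\|_{L^p}$ and apply Propositions \ref{qual} and \ref{lin} with a small $\eps$. By the volume condition, the dilation factor of $T$ lies in $[1/2,2]$. From \eqref{lin1} we get $\|w_\phi-w_{\phi_b}\|_{W^{2,p}}\le C\delta$. By \eqref{family}, this means that
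\[
\|f\circ\psi\circ\eta_b^{-1}-\lambda Uw-c\|_{W^{2,p}}\le C\delta
\]
for suitable $\lambda$, $U$ and $c$. Both maps have bounded differentials, so their volumes differ by at most $C\delta$. Hence $|\lambda-1|\le C\delta$, and we may replace $\lambda$ by $1$.
\end{proof}

\section{The critical case for surfaces}\label{crit}

In this section $n=2$. We have $|h|^2=|\ho|^2+\frac34|H|^2$, so the Gauss equation $2K=|H|^2-|h|^2$ becomes
\begin{equation}\label{gauss}
\tfrac14|H|^2=2K+|\ho|^2,\qquad |h|^2=6K+4|\ho|^2.
\end{equation}
Thus $\cW=4\pi\chi(\Sigma)+\|\ho\|_{L^2}^2$ for a closed surface. Every closed surface has $\cW\ge4\pi$, and projective planes have $\cW\ge6\pi$ by \cite{LiYau}. Therefore $\|\ho\|^2_{L^2}<2\pi$ forces $\Sigma$ to be a sphere. By uniformization we may take $\Sigma=\Sp^2$ and $g=e^{2u}\sigma$.

The proof of Theorem \ref{thmA} has two ingredients.

\begin{prop}\label{garding}
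Let $f,W\colon\Sp^2\to\CC^2$ be conformal Lagrangian immersions with $\ho[W]=0$. Then
\[
\|f-W\|_{W^{2,2}}\le C\big(\|\ho[f]\|_{L^2}+\|f-W\|_{W^{1,2}}\big),
\]
where $C$ depends only on upper bounds for $\|df\|_{L^\infty}$, $\|W\|_{C^2}$ and $1/\min|dW|$.
\end{prop}

\begin{prop}\label{compact}
Let $f_k\colon\Sp^2\to\CC^2$ be conformal Lagrangian immersions with $\|\ho_k\|_{L^2}\to0$. After composing with similarities and with conformal diffeomorphisms of $\Sp^2$, a subsequence satisfies $\sup_k\|u_k\|_{L^\infty}<\infty$ and $f_k\rightharpoonup w$ in $W^{2,2}$.
\end{prop}

\subsection*{Proof of Proposition \ref{garding}}
The image under $df$ of a positive $g$-orthonormal frame is a unitary basis of $\CC^2$, that is, a matrix $E\in U(2)$. We set
\[
N:=EIE^{-1},\qquad I:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The map $N$ does not depend on the frame. It takes values in the unit sphere of $\mathfrak{su}(2)$ for the norm $|X|^2=-\frac12\tr X^2$, which satisfies $|X\xi|=|X||\xi|$ for $\xi\in\CC^2$. It is one of the two components of the Gauss map; compare \cite{CU}.

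Let $B_k$ be the matrix $(h_{jlk})_{jl}$ in the frame, and let $\mathring B_k$ be its trace-free part. If $\partial_k$ denotes differentiation along the frame, $E^{-1}\partial_kE$ is $iB_k$ plus a real multiple of $I$. Hence
\[
\partial_kN=2iE\mathring B_kIE^{-1}.
\]
Using \eqref{gauss} we find $|dN|_g^2=2|h|^2-|H|^2=4K+4|\ho|^2$. By conformal invariance,
\begin{equation}\label{energy}
\int_{\Sp^2}|\nabla N|^2=16\pi+4\|\ho\|_{L^2}^2.
\end{equation}
If $\ho=0$ and $H=(4s,0)$, then $\mathring B_1=s\,\mathrm{diag}(1,-1)$ and $\mathring B_2=I\mathring B_1$. By linearity, in general
\begin{equation}\label{CR}
|\partial_2N-N\partial_1N|\le C|\ho|.
\end{equation}
In a conformal coordinate $x+iy$, a $W^{1,2}$-solution of $N_y=NN_x$ with $|N|=1$ satisfies
\begin{equation}\label{harm}
\Delta N=N_yN_x-N_xN_y=-|\partial N|^2N,
\end{equation}
so it is a harmonic map. Finally, $f_y=Nf_x$ and $f_x=-Nf_y$, whence
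\begin{equation}\label{lapf}
\Delta f=N_yf_x-N_xf_y.
\end{equation}

Let $N_W$ be the map associated with $W$, and let $Z:=N-N_W$. By \eqref{CR}, $N_W$ is harmonic. Moreover $2N_W\cdot Z=-|Z|^2$. We expand the Dirichlet energy around $N_W$, as in the stability theory of harmonic maps \cite{BMS}. By \eqref{energy} and \eqref{harm},
\[
4\|\ho\|^2_{L^2}=\int_{\Sp^2}|\nabla N|^2-|\nabla N_W|^2=\int_{\Sp^2}|\nabla Z|^2-|\nabla N_W|^2|Z|^2.
\]
The identity $ZW_x=N(W_x-f_x)+f_y-W_y$ gives $|Z|\le C|d(f-W)|$. Therefore
\[
\|\nabla Z\|_{L^2}\le2\|\ho\|_{L^2}+C\|f-W\|_{W^{1,2}}.
\]
Subtracting the equations \eqref{lapf} for $f$ and $W$, we get $|\Delta_\sigma(f-W)|\le C|\nabla Z|+C|d(f-W)|$. The $L^2$-estimate for the Laplacian concludes the proof. \qed

\subsection*{Proof of Proposition \ref{compact}}
We use the following result of M\"uller and \v Sver\'ak \cite{MS} and H\'elein \cite[Chapter 5]{Hel}.

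\begin{lemma}\label{MS}
There exist $\eps_1\in(0,1)$ and $C>0$ with the following property. If a conformal immersion of a disc into $\R^4$ has metric $e^{2u}|dz|^2$ and $\int|\mathrm{II}|^2dA\le\eps_1$, then $u$ differs from a harmonic function by at most $C$.
\end{lemma}

Let $\mu_k:=|h_k|^2dA_k$. By \eqref{gauss} and the equation $K_ke^{2u_k}=1-\Delta_\sigma u_k$,
\begin{equation}\label{mu}
\mu_k=6(1-\Delta_\sigma u_k)\,dA_\sigma+4|\ho_k|^2dA_k,\qquad \mu_k(\Sp^2)\to24\pi .
\end{equation}
Identify $\Sp^2$ with $\CC\cup\{\infty\}$. After an affine change of the coordinate, we may assume that the unit disc has $\mu_k$-measure $\eps_1$ and that no disc of radius $1$ has more. We also normalize $f_k(0)=0$ and $\int u_k\,dA_\sigma=0$.

By \eqref{mu}, $\Delta_\sigma u_k$ is bounded in $L^1$, and hence so is $u_k$. Lemma \ref{MS} then shows that $u_k$ is bounded on compact subsets of $\CC$. By \eqref{energy} and \eqref{lapf}, a subsequence satisfies $f_k\rightharpoonup f_\infty$ in $W^{2,2}_{\rm loc}(\CC)$ and $N_k\rightharpoonup N_\infty$ in $W^{1,2}_{\rm loc}(\CC)$, with $df_k\to df_\infty$ almost everywhere. The limit is a conformal Lagrangian immersion, and $\ho[f_\infty]=0$ by \eqref{quasi}. By \eqref{CR} and \eqref{harm}, $N_\infty$ is weakly harmonic, hence smooth \cite{Hel}. By \eqref{lapf}, $f_\infty$ is smooth as well.

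Since $u_k\to u_\infty$ in $L^1_{\rm loc}(\CC)$, formula \eqref{mu} shows that $\mu_k$ converges weakly on $\CC$ to $\mu_\infty=|h_\infty|^2dA_\infty$. The closed unit disc has $\mu_\infty$-measure at least $\eps_1$, so $f_\infty$ is not flat. By Remark \ref{unique}, $f_\infty=T\circ w\circ m$ with $m\colon\CC\to\Sp^2$ a conformal local diffeomorphism. Let $\mu_w$ be the measure associated with $w$. Then
\[
\int_{\Sp^2}\#m^{-1}(s)\,d\mu_w(s)=\mu_\infty(\CC)\le24\pi=\mu_w(\Sp^2).
\]
The density of $\mu_w$ is analytic, hence positive almost everywhere, and $m$ omits at most two points by Picard's theorem. It follows that $\#m^{-1}=1$ almost everywhere. Being open, $m$ is injective, so it extends to a conformal diffeomorphism of $\Sp^2$.

In particular $\mu_\infty(\CC)=24\pi$. By \eqref{mu}, a small disc around $\infty$ has $\mu_k$-measure less than $\eps_1$ for all large $k$. Applying Lemma \ref{MS} there, we find that $u_k$ is bounded on all of $\Sp^2$. Thus $f_k\rightharpoonup T\circ w\circ m$ in $W^{2,2}(\Sp^2)$, and it remains to compose with $T^{-1}$ and $m^{-1}$. \qed

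\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{thmA}]
If the theorem is false, there are surfaces of area $\pi^2$ with $\delta_k:=\|\ho_k\|_{L^2}\to0$ for which the conclusion fails with $C_0=k$. Let $f_k$ be the normalized subsequence given by Proposition \ref{compact}. The areas of the $f_k$ tend to $\pi^2$, so the dilation factors used in the normalization tend to $1$.

Let $\mathcal T$ be the finite-dimensional space of the fields $Y\circ w+dw(X)$, where $Y$ is an infinitesimal similarity and $X$ is a conformal vector field of $\Sp^2$. As in Proposition \ref{lin}, the inverse function theorem provides conformally parametrized Whitney spheres $W_k=\exp(Y_k)\circ w\circ\exp(X_k)$ such that
\[
W_k\to w\ \text{ smoothly},\qquad f_k-W_k\perp\mathcal T\ \text{ in }L^2.
\]
Set $d_k:=\|f_k-W_k\|_{W^{2,2}}$. By Proposition \ref{garding}, $d_k\to0$. We claim that $d_k\le C\delta_k$ for large $k$.

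Suppose instead that $d_k>0$ and $\delta_k/d_k\to0$ along a subsequence. We may assume that $v_k:=(f_k-W_k)/d_k$ converges to some $v$, weakly in $W^{2,2}$ and strongly in $W^{1,2}$. Then $v\perp\mathcal T$, and $v\ne0$ by Proposition \ref{garding}.

All the differentials $df_k$ and $dW_k$ lie in a compact set of injective linear maps. We may therefore replace $a$ in \eqref{quasi} by a smooth function with compact support. Taylor's formula gives
\[
d_k^{-1}\ho[f_k]=a(dW_k)\nabla^2v_k+a'(dW_k)[dv_k]\nabla^2W_k+d_k\,O\big(|dv_k|^2+|dv_k||\nabla^2v_k|\big).
\]
The left-hand side and the remainder tend to $0$ in $L^1$, so $Lv=0$. The Lagrangian and the conformality conditions are quadratic in the differential, and their linearizations at $w$ hold for $v$ in the same way.

The first of these says that the $1$-form $\omega(v,dw)$ is closed. Hence the normal component of $v$ is $V_\phi$ for some $\phi\in W^{3,2}$, and $D\phi=Lv=0$. By Lemma \ref{kernel} we can write $v=Y\circ w+dw(X)$, with $Y$ an infinitesimal similarity and $X$ a vector field. The second condition now says that $X$ is conformal. Thus $v\in\mathcal T$, a contradiction.

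The claim is proved. We undo the similarities and compare areas as in the proof of Theorem \ref{thmB}. This gives the conclusion of the theorem with a constant independent of $k$, contrary to the choice of the sequence.
\end{proof}

\section{Hamiltonian Willmore surfaces}\label{gap}

The estimate \eqref{estA} does not make the surface a graph over $w$. For critical points, however, it leads to a pointwise bound on the curvature.

\begin{prop}\label{bound}
Let $f_k$ be closed Hamiltonian Willmore surfaces of area $\pi^2$ with $\|\ho_k\|_{L^2}\to0$. Then $\sup_k\|h_k\|_{L^\infty}<\infty$.
\end{prop}

\begin{proof}
By Theorem \ref{thmA} we may assume that $f_k\to w$ strongly in $W^{2,2}(\Sp^2)$, with metrics uniformly equivalent to $\sigma$. Since $|h_k|\le C|\nabla^2f_k|$, the functions $|h_k|^2$ are uniformly integrable.

Suppose that $M_k:=\max|h_k|=|h_k(q_k)|\to\infty$ along a subsequence, and dilate by $M_k$. The new surfaces have $|h|\le1$, so by Remark \ref{exist} they have graph charts of a fixed radius $r$ at $q_k$. By \eqref{chart} and uniform integrability, the potentials satisfy
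\begin{equation}\label{blow}
|\partial^3\phi_k|\le C,\qquad|\partial^3\phi_k(0)|=1,\qquad\|\partial^3\phi_k\|_{L^2(\B_r)}\to0 .
\end{equation}

In a graph chart the Willmore energy is $\int\mathcal A(\partial^2\phi)(\partial^3\phi,\partial^3\phi)\,dx$, where $\mathcal A$ is a smooth family of symmetric bilinear forms with
\[
\mathcal A(\partial^2\phi)(\xi^{\otimes3},\xi^{\otimes3})=\tfrac14|\xi|_g^6\sqrt{\det g}.
\]
The variations $\phi_k+s\chi$ with $\chi\in C_c^\infty(\B_r)$ are Hamiltonian. Hence
\[
\int\mathcal A(\partial^2\phi_k)(\partial^3\phi_k,\partial^3\chi)\,dx=\int\mathcal B_k\cdot\partial^2\chi\,dx,\qquad|\mathcal B_k|\le C|\partial^3\phi_k|^2\le C.
\]
This is a uniformly elliptic sixth order equation in divergence form, with uniformly Lipschitz leading coefficients and bounded data. The interior Schauder estimates \cite[Section 6.4]{Mor} bound $\phi_k$ in $C^{3,1/2}(\B_{r/2})$, which is incompatible with \eqref{blow}.
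\end{proof}

\subsection*{Conclusion}
\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose first that there are closed Hamiltonian Willmore surfaces $f_k$ with $0<\|\ho_k\|_{L^2}\to0$. We scale them to area $\pi^2$. By Proposition \ref{bound}, $\|\ho_k\|_{L^4}\to0$. Fix a small $\eps>0$. By Proposition \ref{qual}, for large $k$ we may assume that $f_k=w_\phi$ with $\|\phi\|_{C^2}\le\eps$. Let $v$ be given by Proposition \ref{lin} with $p=2$, and set
\[
e(s):=\cW(w_{\phi+sv})-8\pi=\int_{\Sp^2}|\ho[w_{\phi+sv}]|^2_{g_s}\,dA_s .
\]
The variation is Hamiltonian, so $e'(0)=0$. On the other hand $\|v\|_{C^2}\le C\eps$, so the induced metrics satisfy $|\partial_sg_s|\le C\eps$ at $s=0$. Together with \eqref{lin2} this yields
\[
|e'(0)-2e(0)|\le C\eps\,e(0).
\]
For small $\eps$ we obtain $e(0)=0$, a contradiction. By Theorem \ref{rigid}, the closed case is proved.

Now let $\Sigma$ be complete and non-compact. Passing to a double cover, we may assume that it is orientable. By \eqref{gauss} we have $K\ge-\frac12|\ho|^2$, so the negative part of $K$ is integrable. Huber's theorem \cite{Huber} then says that $\Sigma$ has finite topology and $K\in L^1$. Hence $h\in L^2$, again by \eqref{gauss}.

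By \cite{White,MS}, a complete surface with square integrable second fundamental form is properly immersed and satisfies
\[
\int_\Sigma K\,dA=2\pi\Big(\chi(\Sigma)-\sum_jm_j\Big),
\]
where the integers $m_j\ge1$ are the multiplicities of its ends. As $\chi(\Sigma)\le1$, the right-hand side is not positive. Therefore $\|h\|_{L^2}\le2\|\ho\|_{L^2}$, and Theorem \ref{LW} shows that the surface is a plane.
\end{proof}

\section{Appendix}\label{app}

\subsection*{Proof of Lemma \ref{kernel}}
The symbol of $D$ is injective. Hence distributions in its kernel are smooth, and $\|v\|_{W^{3,p}}\le C(\|Dv\|_{L^p}+\|v\|_{L^p})$. Once the kernel is identified, the estimate of the lemma follows by compactness. Since similarities map Whitney spheres to Whitney spheres, $\cK\subset\ker D$. We compare the dimensions.

\smallskip\noindent\emph{Step 1: a lower bound for $\dim\cK$.}
The infinitesimal similarities $Y(z)=\lambda z+Bz+c$, with $B\in\mathfrak u(n)$, form a space of dimension $1+n^2+2n$. Each of them moves $w$ through Lagrangian immersions. As $H^1(\Sp^n;\R)=0$, its normal component is $V_\phi$ for some $\phi$, unique up to a constant.

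If $Y\circ w$ is tangential, the flow of $Y$ only reparametrizes $w$. It then preserves the volume, the double point $0$ and the planes $e^{\pm i\pi/4}\R^n$. Thus $\lambda=0$, $c=0$ and $B\in\mathfrak{so}(n)$. Counting the constants too,
\[
\dim\cK\ge(1+n^2+2n)-\frac{n(n-1)}2+1=\frac{(n+1)(n+4)}2 .
\]

\smallskip\noindent\emph{Step 2: the flat equation.}
Let $F$ be a polynomial on $\R^n$ such that the trace-free part of $\partial^3F$ vanishes, that is,
\[
\partial_{jkl}F=A_j\delta_{kl}+A_k\delta_{jl}+A_l\delta_{jk},\qquad A=\frac{\partial\Delta F}{n+2}.
\]
Taking a divergence gives $n\,\partial_kA_l=(\operatorname{div}A)\,\delta_{kl}$. Since $n\ge2$, this forces $A(x)=A(0)+sx$ for some $s\in\R$. So $F$ has degree at most $4$, and it is determined by its $2$-jet at $0$, by $A(0)$ and by $s$. These polynomials form a graded space of dimension at most
\[
\frac{(n+1)(n+2)}2+n+1=\frac{(n+1)(n+4)}2 .
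\]

\smallskip\noindent\emph{Step 3: an upper bound for $\dim\ker D$.}
By Step 2 the flat equation has no non-zero homogeneous solution of degree $5$. Hence, differentiating $D\phi=0$ twice, we can express the fifth derivatives of $\phi$ linearly in terms of its $4$-jet, with smooth coefficients. The $4$-jet thus solves a linear ordinary differential equation along every curve, and $\phi\equiv0$ if this jet vanishes at one point.

Fix a point and filter $\ker D$ by the order of vanishing there. In normal coordinates, the leading Taylor polynomial of a solution solves the flat equation. Therefore $\dim\ker D\le(n+1)(n+4)/2$, and $\ker D=\cK$. \qed

\subsection*{Failure of Theorem \ref{thmB} for $p<n$}
Let $\gamma$ be a regular curve in $\CC\setminus\{0\}$ with curvature $\kappa$. The map $(s,y)\mapsto\gamma(s)y$, with $y\in\Sp^{n-1}$, is a Lagrangian immersion, and it satisfies $|h|\le C(|\kappa|+|\gamma|^{-1})$. The Whitney sphere is generated by the loop
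\[
\gamma_0(t)=\frac{\sqrt{1-t^2}}{1-it},\qquad |t|\le1,
\]
which has a right angle at the origin. Round off this corner inside the disc of radius $\eps$, by an arc of length at most $C\eps$ along which $|\kappa|+|\gamma|^{-1}\le C/\eps$. We obtain Lagrangian immersions of $\Sp^1\times\Sp^{n-1}$ whose volumes tend to $\Vol(w)$ and which satisfy
\[
\int|\ho|^p\le C\eps^{n-p}\longrightarrow0 .
\]
After normalizing the volume, they meet the hypotheses of Theorem \ref{thmB} for any $\delta_0>0$, but they are not spheres.

\end{document}
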